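\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bd}{\boldsymbol{\delta}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Vertex sums and the detection of the planar theta graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Xie's theorem that the $\mathfrak{sl}(3)$ Khovanov module, its pointed version, and the instanton homologies $J^\sharp$ and $I^\sharp$ each detect the planar theta graph. The proof compares growth rates of dimensions under iterated vertex sum. It needs neither a spectral sequence of modules nor a pointed spectral sequence, and it uses no Floer homology of tangles.
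\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kh}, Khovanov used planar webs and foams to categorify the quantum $\mathfrak{sl}(3)$ invariant of links. Xie \cite{X1} extended the construction to oriented spatial webs. For a spatial theta graph $\Gamma$, the resulting homology $\cH(\Gamma)$, with coefficients in $\FF=\mathbb{Z}/2$, is a module over the six-dimensional local ring
\[
\cR=\cR_\Theta=\FF[X_1,X_2]/(X_1^2+X_1X_2+X_2^2,\;X_1^3).
\]
Following \cite{BLS}, he also defined a pointed homology $\cH(\Gamma,\bd)$.

Kronheimer and Mrowka \cite{KM19a} associate two instanton homologies $J^\sharp(\Gamma)$ and $I^\sharp(\Gamma)$ to $\Gamma$, the first of which is again an $\cR$-module. Write $\Theta$ for the planar theta graph. Our purpose is to reprove the main theorem of \cite{X1}, a relative of the unknot and unlink detection theorems of \cite{KM11,HN}.

\begin{THE}[Xie]\label{main}
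Let $\Gamma$ be a spatial theta graph, and let $\bd=\{\delta_1,\delta_2\}$ be points on two different edges. The following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is planar;
\item $\cH(\Gamma)\cong\cH(\Theta)$ as $\cR$-modules;
\item $\dim\cH(\Gamma,\bd)=4$;
\item $J^\sharp(\Gamma)\cong\cH(\Theta)$ as $\cR$-modules;
\item $\dim I^\sharp(\Gamma)=4$.
\end{enumerate}
\end{THE}

The proof in \cite{X1}, the only one we know of, carries the module structure through the gauge theory. It constructs a spectral sequence of modules from $\cH(\Gamma)$ to $J^\sharp(\Gamma)$, and then a larger one from $\cH(\Gamma,\bd)$ to $I^\sharp(\Gamma)$. It computes $I^\sharp(\Theta)$ by adapting Fukaya's connected sum theorem. It concludes with Street's tangle Floer homology \cite{St} and the braid detection theorem of \cite{X2}.

We use the module structure of $\cH$ only on the combinatorial side. Let $\Gamma_k$ be the vertex sum of $k$ copies of $\Gamma$, and let $M_\Gamma$ be the exterior of $\Gamma$ with one meridional suture on each edge.

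\begin{THE}\label{chain}
For every spatial theta graph $\Gamma$ and every $k\ge1$,
\[
(\dim \SHI(M_\Gamma))^k\le\dim I^\sharp(\Gamma_k)\le4\dim J^\sharp(\Gamma_k)\le4\dim\cH(\Gamma_k).
\]
\end{THE}

Elementary algebra shows that (b) or (c) forces $\dim\cH(\Gamma_k)=6$ for all $k$. Similarly, (d) or (e) forces $\dim I^\sharp(\Gamma_k)=4$ for all $k$. Letting $k$ grow gives $\dim\SHI(M_\Gamma)\le 1$. Hence $M_\Gamma$ is a product and $\Gamma$ is planar.

Removing a constant by taking powers is the familiar tensor power trick \cite{Ta}. The first two inequalities of Theorem \ref{chain} follow the route of the non-vanishing theorem in \cite[Section 7]{KM19a}. The third is the numerical consequence of Xie's first spectral sequence, which he attributes to Kronheimer. We prove it by the cube construction of \cite{KM11}, as he does, but with no operators on the cube. From \cite{X1} we take only what the statement of Theorem \ref{main} presupposes: the definitions of $\cH(\Gamma)$ and $\cH(\Gamma,\bd)$, and their independence of the diagram. The results we quote about Floer homology are due to Kronheimer and Mrowka, and are stated where they are used.

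The sutured groups $\SHI$ and $\KHI$ have complex coefficients. Everything else is over $\FF$.

\section{$\mathfrak{sl}(3)$ Khovanov homology of vertex sums}

\subsection{Planar webs}
We recall what we need from \cite{Kh}. A \emph{planar web} is an oriented trivalent graph in $S^2$, circles allowed, in which every vertex is a source or a sink. Khovanov assigns a scalar $F(\Sigma)$ to each closed oriented dotted foam $\Sigma$. For a planar web $W$, the space $F(W)$ is spanned by the foams from $\emptyset$ to $W$, modulo the combinations that pair to zero with every foam from $W$ to $\emptyset$. Dots on the three edges at a vertex make $F(W)$ an $\cR$-module. The module $F(\Theta)$ is free of rank one, generated by the foam $\iota$ with one seam arc and three disk facets.

The \emph{unzip} along an edge is the elementary foam that replaces the edge and its two endpoints by two parallel arcs. A \emph{zip} is its reverse. A \emph{face} of a web is a complementary region that is a disk. The functor $F$ satisfies the following local relations.
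\begin{enumerate}[label=(R\arabic*)]
\item A split standard sphere or theta foam can be replaced by its value. The value is $1$ for a sphere with two dots and for a theta foam whose facets carry $0$, $1$ and $2$ dots, and is $0$ otherwise.
\item (Neck cutting.) Near a circle face, the identity is a sum of three dotted foams, each a death followed by a birth.
\item Near a digon or square face, the identity is a sum of two foams that factor through webs with that face removed. Each begins with an unzip along a side of the face, ends with a zip, and has fewer vertices in between.
\end{enumerate}
Relations (R2) and (R3) split $F(W)$ as the direct sum of the spaces of the smaller webs. We also use three cases of Kuperberg's enumeration of non-elliptic webs.

\begin{LE}[{\cite[Theorem 6.1]{Ku}}]\label{kup}
Let $W$ be a web in a disk with no interior circle, digon or square face. If $W$ has no endpoints, it is empty. If it has three endpoints oriented alike, it is a tripod. If it has four endpoints with alternating orientations, it is a pair of arcs.
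\end{LE}

Each crossing of a diagram $D$ has two resolutions: the oriented smoothing, and the web obtained by zipping it. They are joined by the zip or by the unzip, according to the sign of the crossing. Applying $F$ to the cube of resolutions gives a cochain complex $F(D)$, whose homology is $\cH$.

\subsection{Vertex sums}
Orient $\Gamma$ from one vertex to the other. Choose a diagram $D$ with the source at the bottom, the sink at the top, and a three-strand tangle $T$ between them. Put $\delta_1,\delta_2$ next to the sink, and let $\cR$ act on $F(D)$ there. If $D'$ is another such diagram, with tangle $T'$, the \emph{vertex sum} $D\# D'$ has tangle $T'$ stacked on $T$. The graph $\Gamma_k$ is the one with tangle $T^k$.

\begin{LE}\label{kunneth}
$F(D)$ is a complex of free $\cR$-modules, and
\[
F(D\# D')\cong F(D)\otimes_\cR F(D'),
\]
where $\cR$ acts on $F(D')$ at the source.
\end{LE}

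\begin{proof}
Let $W$ and $W'$ be resolutions of $D$ and $D'$. Apply Lemma \ref{kup} to the complement of a small disk around the sink of $D$. It shows that (R2) and (R3), used outside that disk, split $W$ into copies of $\Theta$. The splitting is $\cR$-linear, so $F(W)$ is free.

Consider the foam from $W\sqcup W'$ to $W\# W'$ in which one seam arc joins the sink of $D$ to the source of $D'$, and which is a product elsewhere. Dots slide across its three facets along this arc, so it induces a map
\[
m\colon F(W)\otimes_\cR F(W')\longrightarrow F(W\# W').
\]
This map commutes with foams supported away from the two vertices. In particular it commutes with the differentials and with the splitting above. So it is enough to show that $m$ is an isomorphism when $W=\Theta$. In that case $m(\iota\otimes x)=x$, because the composite foam is isotopic to the identity of $W'$.
\end{proof}

\subsection{The module and the pointed homology}
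Let $\cS$ be the localization of $\FF[X_1,X_2]$ at $\fm=(X_1,X_2)$. Let $\Lambda=(\cS\to\cS^2\to\cS)$ be the Koszul complex of $X_1,X_2$, in degrees $0,1,2$. By definition, $\cH(\Gamma,\bd)$ is the homology of $\Lambda\otimes_\cS F(D)$.

\begin{PR}\label{algebra}
If $\cH(\Gamma)\cong\cR$ or $\dim\cH(\Gamma,\bd)=4$, then $\dim\cH(\Gamma_k)=6$ for all $k\ge 1$.
\end{PR}

\begin{proof}
Cancel contractible summands of $F(D)$ to obtain a homotopy equivalent complex $P$ of free $\cR$-modules whose differential has entries in $\fm$. By Lemma \ref{kunneth} and induction on $k$, it suffices to show that $P$ is a single copy of $\cR$. Either hypothesis implies $P\ne0$. Let $p\le q$ be its lowest and highest nonzero degrees. The socle of $P^p$ is nonzero, and is killed by $X_1$, $X_2$ and the differential.

Suppose $\cH(\Gamma)\cong\cR$. Then $H^p(P)$ contains this socle, and $H^q(P)$ surjects onto $P^q/\fm P^q\neq0$. Since $\cR$ is indecomposable, $p=q$ and $P\cong\cR$.

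Suppose $\dim\cH(\Gamma,\bd)=4$. In the same way,
\[
H^p(\Lambda\otimes P)\ne0,\qquad H^{q+2}(\Lambda\otimes P)=P^q/\fm P^q .
\]
Let $Q$ be the minimal free resolution of the complex $P$ over the regular local ring $\cS$. Since $\Lambda$ resolves $\FF$, we have $\rank Q^i=\dim H^{i+2}(\Lambda\otimes P)$. So $Q$ has total rank four and is nonzero in degrees $p-2$ and $q$.

The homology of $Q$ has finite length. Hence $Q$ is exact over the fraction field, and the ranks of its differentials add up to two. Suppose some nonzero differential had both neighbors zero. It would be a square matrix with nonzero determinant in $\fm$, and its cokernel would be a homology module of infinite length. So there are two adjacent differentials of rank one, and $Q$ has the form $\cS\to\cS^2\to\cS$. It follows that $p=q$ and $\rank P^q=\rank Q^q=1$.
\end{proof}

\section{The functor $J$ and the rank inequality}

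Kronheimer and Mrowka \cite{KM19a} define an instanton homology $J(Y,K;\mu)$ for a trivalent graph $K$ in a closed oriented $3$-manifold $Y$. The marking $\mu$ specifies a region, with a fixed bundle over it, on which gauge transformations must lift to determinant one. Add to $K$ a Hopf link $H$ in a small ball, with $w_2$ dual to an arc joining its components. Marking only that ball gives $J^\sharp(Y,K)$, and marking all of $Y$ gives $I^\sharp(Y,K)$. We omit $Y$ when it is $S^3$.

\subsection{Comparison on planar webs}
The functor $J^\sharp$ satisfies (R1)--(R3), with the same foams as $F$. See \cite[Corollary 4.4, Propositions 5.3, 5.6, 6.1, and the proofs of Propositions 6.5 and 6.8]{KM19a}. There is one point to check before comparing the two functors. Khovanov evaluates closed foams by cutting abstract necks, whereas for $J^\sharp$ the cut must be made along an embedded disk.

\begin{LE}\label{closed}
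Every closed oriented foam $\Sigma\subset S^3$ reduces to a scalar by isotopies and embedded applications of \emph{(R1)--(R3)}. Hence $J^\sharp(\Sigma)=F(\Sigma)$.
\end{LE}

\begin{proof}
Dots play no part in the argument. Present $\Sigma$ as a movie of planar webs related by births, deaths, saddles, zips and unzips. We induct on the largest number $n$ of vertices in a frame. If $n=0$, then $\Sigma$ is a surface in $S^3$. It has a compressing disk unless it is a union of spheres, so (R2) and (R1) suffice.

Let $n>0$, and suppose a birth, death or saddle occurs between frames with $n$ vertices. Apply Lemma \ref{kup} outside a small disk containing the move. After removing circle faces by (R2) for the duration of the move, we find a digon or square face there. Remove it by (R3) for the same duration. The new deaths can be postponed until after the first unzip of (R3), and the new births brought before its last zip, because their supports are disjoint. All these moves now occur with fewer than $n$ vertices.

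We may therefore assume that each frame with $n$ vertices arises from a zip creating an edge $a$, and is followed at once by an unzip along an edge $b$. We remove these frames one at a time.

If $a$ and $b$ have no common vertex, perform the unzip first.

If they have exactly one common vertex, the two moves contain a single seam arc, with one minimum and one maximum. It lies in the vertical strip over the arc $a\cup b$, so a local isotopy makes it monotone. The frames concerned then have $n-2$ vertices.

If $a=b$, the two moves contain a closed seam bounding a disk facet. Cut the other two facets along parallel copies of this disk. This splits off a standard theta foam containing the seam, which we remove by (R1).

In the remaining case $a\cup b$ is a circle. The other edges at its two vertices leave on the same side, since no web in a disk has exactly one endpoint. The opposite side contains a closed web. If that web has vertices, remove a digon or square from it as above, for the duration of both moves; this lowers the frame. Otherwise remove its circles in the same way, so that $a\cup b$ bounds a digon face. Before the zip this face is a circle face. Applying (R2) to it makes the closed seam bound a disk facet, and we finish as in the case $a=b$.
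\end{proof}

\begin{PR}[compare {\cite[Section 3.1]{X1}}]\label{planar}
On planar webs and oriented foams, the functors $J^\sharp$ and $F$ are isomorphic. In particular $J^\sharp(\Theta)\cong\cR$.
\end{PR}

\begin{proof}
By Lemma \ref{kup}, (R2) and (R3), the identity of $J^\sharp(W)$ is a sum of foam maps factoring through the empty web. So $J^\sharp(W)$ is spanned by foams from $\emptyset$, and an element vanishes exactly when all foams to $\emptyset$ kill it. By Lemma \ref{closed}, this is the definition of $F(W)$.
\end{proof}

\subsection{Exact triangles}
In a ball around a crossing, consider the three pictures
\[
V_0\xrightarrow{\ \text{zip}\ }V_1\xrightarrow{\ \text{unzip}\ }V_2 .
\]
Here $V_1$ is the resolution with two vertices. One of $V_0,V_2$ is the oriented smoothing and the other is the crossing itself. The order depends on the sign of the crossing: in the notation of \cite[Section 1]{KM16}, the sequence is $K_1\to L_0\to K_2$ or $K_2\to L_1\to K_0$. Deleting the crossing leaves Khovanov's two-term complex. (With the opposite sign convention one uses the mirror diagram, which does not change $\dim J^\sharp$.)

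We use the exact triangle of Kronheimer and Mrowka in the following form. The web outside the ball is arbitrary.
\begin{enumerate}[label=(T\arabic*)]
\item The composite foam from $V_0$ to $V_2$ is the connected sum, at a point of a facet, of a saddle and a closed foam $\Psi_1\subset S^4$. An anti-self-dual connection of action $\kappa\geq 0$ on $(S^4,\Psi_1)$ has index $8\kappa-\frac14$. This index is an integer, and so is non-negative.
\item Let $C_0,C_1,C_2$ be the three Floer complexes. Let $j\colon C_0\to C_2$ count solutions over the one-parameter family of metrics that runs from stretching the neck in (T1) to stretching along $V_1$. Then $C_0\oplus C_1\oplus C_2$ is acyclic for the sum of the Floer differentials, the zip map, the unzip map and $j$.
\end{enumerate}
For (T1) see \cite[Lemma 4.1 and Section 5]{KM16}. Statement (T2) is the chain-level form of \cite[Theorem 1.2]{KM16}, and is also the input to \cite[Section 3.2]{X1}. Kronheimer and Mrowka write out the chain-level argument for their Theorem 1.1, and record that the same argument applies to this triangle; see \cite[Section 3.3]{KM19b}.

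\subsection{The rank inequality}

\begin{PR}\label{rank}
For any oriented spatial web $\Gamma$, we have $\dim J^\sharp(\Gamma)\le\dim\cH(\Gamma)$.
\end{PR}

\begin{proof}
Take a diagram $D$ with $n$ crossings. For $v\in\{0,1,2\}^n$, let $C_v$ be the Floer complex of the web that has $V_{v_l}$ in the $l$-th ball. Let $c_l\in\{0,2\}$ be the position of the crossing in the $l$-th sequence, and put $E_l=\{0,1,2\}\setminus\{c_l\}$. Define
\[
A_i=\{c_1\}\times\dots\times\{c_i\}\times E_{i+1}\times\dots\times E_n,\qquad B_i=A_{i-1}\sqcup A_i .
\]
Thus $A_0$ is the cube of resolutions, and $A_n$ consists of $\Gamma$ alone.

For $v<u$ in $B_i$, the zips and unzips give a foam between the corresponding webs. We equip it with the family of metrics $G_{vu}$ of \cite[Sections 6 and 7]{KM11}. Each ball with $v_l\ne u_l$ contributes the time at which its move occurs. If $u_i-v_i=2$, the $i$-th ball also contributes the parameter in (T2). We divide by overall translation. The codimension-one faces of the compactified family are the products $G_{vw}\times G_{wu}$ for $v<w<u$, together with, when $u_i-v_i=2$, the face on which the neck in (T1) is infinite. Choose generic perturbations compatibly on faces. Let $f_{vu}\colon C_v\to C_u$ count the points of the zero-dimensional moduli spaces over $G_{vu}$, and let $f_{vv}$ be the Floer differential.

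Consider a moduli space of dimension at most one over $G_{vu}$. There is no bubbling: the foam has no tetrahedral points, so a bubble costs at least two dimensions \cite[Section 2]{KM19a}. Nor are there ends on the neck face. Indeed, passing to the face costs one dimension, the stabilizer $O(2)$ of the flat connection on the neck costs another, and the index on $\Psi_1$ is non-negative. The remaining piece would thus lie in a regular moduli space of negative dimension. Counting the ends of the one-dimensional spaces gives
\[
\sum_{v\le w\le u}f_{wu}f_{vw}=0 .
\]

Hence $C(B_i)=\bigoplus_{v\in B_i}C_v$ is a complex with differential $\sum f_{vu}$. Filter it by the sum of the coordinates other than the $i$-th. The graded pieces are sums of the complexes in (T2), so $C(B_i)$ is acyclic. One of $C(A_{i-1})$ and $C(A_i)$ is a subcomplex and the other is the quotient, so their homologies are isomorphic. Therefore $C(A_0)$ has homology $J^\sharp(\Gamma)$.

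Finally, filter $C(A_0)$ by the sum of all coordinates. By Proposition \ref{planar} the $E_1$-page is $F(D)$, so the $E_2$-page is $\cH(\Gamma)$.
\end{proof}

\section{The functor $I$ and its growth under vertex sums}

\subsection{From $J^\sharp$ to $I^\sharp$}
Let $\Gamma$ be a spatial theta graph. Enlarge the marking for $J^\sharp(\Gamma)$ by a small ball around $\delta_1$, and call the resulting homology $N$. Then enlarge it again by a ball around $\delta_2$. This gives $I^\sharp(\Gamma)$, because the two meridians are a basis of $H_1(S^3\setminus\Gamma)$ and $H_2(S^3\setminus\Gamma)=0$. The $i$-th step replaces the configuration space by the double cover whose class defines $X_i$. The Gysin sequences of these covers \cite[Sections 7.1 and 8.5]{KM19a} give
\begin{gather}
0\to\coker(X_1|J^\sharp(\Gamma))\to N\to\ker(X_1|J^\sharp(\Gamma))\to0,\label{g1}\\
0\to\coker(X_2|N)\to I^\sharp(\Gamma)\to\ker(X_2|N)\to0,\label{g2}
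\end{gather}
where the maps in \eqref{g1} commute with $X_2$.

\begin{PR}\label{JI}
We have $\dim I^\sharp(\Gamma)\le4\dim J^\sharp(\Gamma)$. If $J^\sharp(\Gamma)\cong\cR$, then $\dim I^\sharp(\Gamma)=4$. In particular $\dim I^\sharp(\Theta)=4$.
\end{PR}

\begin{proof}
The inequality is immediate from \eqref{g1} and \eqref{g2}.

We claim that $X_2^3=0$ on $N$. Adding a split unknot $U$ to $\Gamma$ changes $N$ to $N\otimes J^\sharp(U)$, naturally for split foams; see \cite[Proposition 4.3]{KM19a}, and \cite[Section 2.2]{KM19b} for the extra marking. The operator $X_2^3$ is the birth of $U$ with three dots, followed by the merging of $U$ into the second edge. A disk with three dots is zero in $J^\sharp(U)$ by \cite[Proposition 5.2]{KM19a}, which proves the claim.

Now suppose $J^\sharp(\Gamma)\cong\cR$. The ring $\cR$ is free over $\FF[X_1]/(X_1^3)$ with basis $1,X_2$. So both outer terms of \eqref{g1} are isomorphic to $\cR/(X_1)=\FF[X_2]/(X_2^2)$. Thus $N$ has dimension four and is generated by two elements over $\FF[X_2]$. It is not cyclic, since $X_2^3=0$. Hence $X_2$ has two-dimensional kernel and cokernel on $N$, and \eqref{g2} gives $\dim I^\sharp(\Gamma)=4$. This applies to $\Theta$ by Proposition \ref{planar}.
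\end{proof}

\subsection{Excision}
We need excision along a sphere that meets the web in three points, in two forms.
\begin{enumerate}[label=(E\arabic*)]
\item Let $Y_1\cup Y_2$ and $Y_3\cup Y_4$ be closed connected manifolds with webs, marked everywhere, each separated into the two named parts by such a sphere. Then
\[
J(Y_1\cup Y_2)\otimes J(Y_3\cup Y_4)\cong J(Y_1\cup Y_4)\otimes J(Y_3\cup Y_2)
\]
\cite[Proposition 4.2]{KM19a}.
\item Remove balls around the two vertices of a theta graph $\Gamma$ and identify the boundary spheres, to obtain a link $K\subset S^1\times S^2$. Then $\dim I^\sharp(S^1\times S^2,K)=2\dim I^\sharp(\Gamma)$ \cite[proof of Proposition 7.5]{KM19a}.
\end{enumerate}

\begin{LE}\label{mult}
$\dim I^\sharp(\Gamma_k)=4\bigl(\tfrac14\dim I^\sharp(\Gamma)\bigr)^k$.
\end{LE}

\begin{proof}
Cut $(S^3,\Gamma\cup H)$ along a sphere around the sink, with $H$ outside it. Cut $(S^3,\Gamma_{k-1}\cup H)$ along a sphere around the source, with $H$ inside it. Then (E1) gives
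\[
I^\sharp(\Gamma)\otimes I^\sharp(\Gamma_{k-1})\cong I^\sharp(\Gamma_k)\otimes I^\sharp(\Theta).
\]
Since $\dim I^\sharp(\Theta)=4$, the formula follows by induction.
\end{proof}

\subsection{Sutured manifolds}
We use the following facts about balanced sutured manifolds.
\begin{enumerate}[label=(S\arabic*)]
\item If $M$ is taut, then $\SHI(M)\ne0$. If $M$ is also a homology product and $\dim\SHI(M)=1$, then $M$ is a product \cite[Theorems 7.12 and 7.18]{KM10}.
\item Let $M'$ be taut and obtained by decomposing $M$ along a surface without closed components. Suppose that, in each component of $R_\pm$, the closed boundary curves of the surface are parallel, coherently oriented and homologically nontrivial. Then $\SHI(M')$ is a summand of $\SHI(M)$ \cite[Proposition 7.11]{KM10}. Also, $\SHI$ takes disjoint unions to tensor products \cite[Proposition 6.5 and Section 7]{KM10}.
\item For a knot $K$ in a closed oriented manifold $Y$, let $\KHI(Y,K)$ denote $\SHI$ of its exterior with two meridional sutures. Then $\dim I^\sharp(Y,K)\ge2\dim\KHI(Y,K)$. This combines \cite[Lemma 7.7]{KM19a} with \cite[Proposition 1.4]{KM11}; see \cite[Section 1.1]{BLY}.
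\end{enumerate}

\begin{LE}\label{taut}
The exterior of a spatial theta graph, with an odd number of meridional sutures on each edge, is balanced and taut. Moreover $M_\Gamma$ is a homology product.
\end{LE}

\begin{proof}
The exterior of a connected graph in $S^3$ is irreducible. Each of $R_\pm$ is a pair of pants together with some annuli. Every essential simple closed curve in $R_\pm$ is a meridian, and so is homologically nontrivial in the exterior. Hence $R_\pm$ are incompressible.

A surface homologous to $R_\pm$ relative to the sutures has an odd number of meridians in its boundary. If it had Thurston norm zero, some disk or annulus component would have exactly one, and that meridian would be null-homologous. So $R_\pm$, which have norm one, are norm-minimizing.

For the last claim, $H_2(M_\Gamma)=0$, and two meridians form a basis of both $H_1(R_\pm;\mathbb Z)$ and $H_1(M_\Gamma;\mathbb Z)$.
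\end{proof}

\begin{PR}\label{growth}
$(\dim\SHI(M_\Gamma))^k\le\dim I^\sharp(\Gamma_k)$.
\end{PR}

\begin{proof}
Choose a three-strand braid $\beta$ for which the closure $K$ of $T^k\beta$ in $S^1\times S^2$ is connected. The braid can be absorbed at a vertex, so $T^k\beta$ still represents $\Gamma_k$. By (E2) and (S3),
\[
\dim\KHI(S^1\times S^2,K)\le\dim I^\sharp(\Gamma_k).
\]

Place the two meridional sutures next to each other on one strand of $\beta$. Take the $k+1$ level spheres that separate the copies of $T$ and $\beta$ from one another, co-oriented by $S^1$. They meet the exterior of $K$ in pairs of pants. The boundary curves are meridians lying in a single annulus of $R_\pm$. They are coherently oriented, because $K$ always crosses these spheres positively.

Decomposing along the pants gives $k$ copies of $M_\Gamma$, and one copy of the exterior of $\Theta$ with $3$, $1$ and $1$ sutures on its edges. All pieces are taut by Lemma \ref{taut}, so the last has nonzero $\SHI$ by (S1). Now (S2) gives $(\dim\SHI(M_\Gamma))^k\le\dim\KHI(S^1\times S^2,K)$.
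\end{proof}

Propositions \ref{growth}, \ref{JI} and \ref{rank} together prove Theorem \ref{chain}.

\section{Detecting the planar theta graph}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then (b) is trivial, and (d) follows from Proposition \ref{planar}. The pointed homology is that of $\Lambda\otimes\cR=(\cR\to\cR^2\to\cR)$. In degree $0$ it is the socle of $\cR$, spanned by $X_1^2X_2$, and in degree $2$ it is $\cR/\fm$. The Euler characteristic is zero, so the total dimension is four. This is (c).

Condition (d) implies (e) by Proposition \ref{JI}. It remains to deduce (a) from each of (b), (c) and (e).

Under (b) or (c), Proposition \ref{algebra} and Theorem \ref{chain} give $\dim I^\sharp(\Gamma_k)\le24$ for all $k$. Under (e), Lemma \ref{mult} gives $\dim I^\sharp(\Gamma_k)=4$ for all $k$. In each case
\[
(\dim\SHI(M_\Gamma))^k\le24\qquad\text{for all }k,
\]
so $\dim\SHI(M_\Gamma)\le1$. By Lemma \ref{taut} and (S1), $M_\Gamma$ is the product of a pair of pants and an interval.

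The product structure extends over the tubes around the three edges, since the sutures are meridians. Filling in the two vertex balls exhibits $(S^3,\Gamma)$ as the suspension of a sphere with three marked points. Thus $\Gamma$ is planar.
\end{proof}

\begin{thebibliography}{KM19b}

\bibitem[BLS]{BLS}
J.~A. Baldwin, A.~S. Levine and S.~Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications \textbf{26} (2017), no.~2.

\bibitem[BLY]{BLY}
D.~Bhat, Z.~Li and F.~Ye, \emph{Instanton $2$-torsion and fibered knots}, arXiv:2512.24206.

\bibitem[HN]{HN}
M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

\bibitem[Kh]{Kh}
M.~Khovanov, \emph{sl(3) link homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

\bibitem[KM10]{KM10}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

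\bibitem[KM11]{KM11}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem[KM16]{KM16}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Exact triangles for $SO(3)$ instanton homology of webs}, J. Topol. \textbf{9} (2016), 774--796.

\bibitem[KM19a]{KM19a}
P.~B. Kronheimer and T.~S. Mrowka, \emph{Tait colorings, and an instanton homology for webs and foams}, J. Eur. Math. Soc. \textbf{21} (2019), 55--119.

\bibitem[KM19b]{KM19b}
P.~B. Kronheimer and T.~S. Mrowka, \emph{A deformation of instanton homology for webs}, Geom. Topol. \textbf{23} (2019), 1491--1547.

\bibitem[Ku]{Ku}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[St]{St}
E.~Street, \emph{Towards an instanton Floer homology for tangles}, Ph.D. thesis, Harvard University, 2012.

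\bibitem[Ta]{Ta}
T.~Tao, \emph{The tensor power trick}, article on the blog \emph{What's new}, 2008.

\bibitem[X1]{X1}
Y.~Xie, \emph{$\mathfrak{sl}(3)$ Khovanov module and the detection of the planar theta-graph}, arXiv:1809.04742.

\bibitem[X2]{X2}
Y.~Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. \textbf{388} (2021).

\end{thebibliography}

\end{document}
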